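\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\title{Bound States of Arbitrarily Many Polar Molecules in a Bilayer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two polar molecules in adjacent layers are bound at every dipole strength. Larger complexes must overcome the repulsion inside a layer, and they have been found numerically for up to six bosons. We prove that, below a fixed nonzero dipole strength, one molecule binds any number $N$ of bosonic molecules in the neighboring layer. This strength does not depend on $N$. All molecules are mobile and the singular $1/r^3$ repulsion is treated exactly. The same conclusion holds at every interlayer strength if the intralayer repulsion is weak enough. The radii of the complexes grow at least as $e^{c\sqrt N}$, and their separation energies fall at least as fast as $e^{-c\sqrt N}$. The proof also covers small hard discs in a static well, where it establishes the trapping collapse predicted from mean-field theory and simulations.
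\end{abstract}

\section{Introduction}

An optical lattice divides a gas of polar molecules into parallel layers. When the dipoles are perpendicular to the layers, molecules in one layer repel each other, while molecules in different layers can bind \cite{wang}. The interlayer potential has zero net volume, so even two-body binding is delicate. Armstrong, Zinner, Fedorov and Jensen \cite{arm} concluded from solvable models and numerical solutions that a dimer exists at every strength, as also follows from a theorem of Simon \cite{simon}. Its weak-coupling energy is now known in detail \cite{klawunn,baranov,vol11}.

Ref.~\cite{arm} also suggested that larger complexes exist, in particular a trimer with two molecules in one layer and one in the other. Volosniev et al.\ \cite{vol12} argued that this trimer is never bound for identical molecules. Guijarro et al.\ \cite{gui20,gui21} reached the opposite conclusion for bosons by diffusion Monte Carlo. At weak coupling they found bound clusters with up to three molecules in each layer, and later a self-bound liquid when both layers are filled \cite{gui22}. These calculations do not tell how many partners a single molecule can hold.

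The closest work on that question concerns a static short-range well. Chen, Prokof'ev and Svistunov \cite{chen} predicted that such a well can hold infinitely many repulsive bosons in two and three dimensions, and called the effect trapping collapse. Their evidence is the slow decay of the Gross--Pitaevskii solution, together with lattice simulations of a few particles. In one dimension the number is finite \cite{chen,brauneis}. Infinite sequences of bound states are also known for impurity models in which the bosons have no direct interaction \cite{shi16,shi18}. We know of no earlier proof for bosons with pair repulsion, for either a static or a mobile center.

Here we prove that binding in the weakly coupled bilayer never saturates. Perturbation theory in the repulsion cannot show this, because at fixed strength the repulsion dominates once $N$ is large. We instead add one molecule to the exact $N$-body ground state and show that Bose symmetrization gains more kinetic energy than the addition costs. We first define the model and state the result. We then estimate radii and energies, analyze the threshold, and discuss the implications.

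\section{Model}

One molecule B moves in one layer, and $N$ bosons A of mass $m$ move in a second layer at distance $d$. The units of length and energy are $d$ and $\hbar^2/(2md^2)$. Let $X=(x_1,\dots,x_N)$ be the planar positions of the bosons relative to B. Their distances from B are $r_i=r(x_i)$, where $r(x)=(1+|x|^2)^{1/2}$. With the center of mass removed, the energy of a real wave function is
\begin{equation}
\cE_N(F)=\int\Big[|\partial F|^2+\Big(\sum_iV(x_i)+\sum_{i<j}v(|x_i-x_j|)\Big)F^2\Big]dX ,
\end{equation}
where $\partial F=(\nabla_1F,\dots,\nabla_NF,\sqrt\beta\sum_i\nabla_iF)$ and $\beta=m/m_B\in[0,1]$. Equal masses give $\beta=1$ and a pinned B gives $\beta=0$. Let $E_N$ be the infimum of $\cE_N$ over normalized symmetric functions, and set $E_0=0$.

For dipole moments $D_A$ and $D_B$ the potentials are
\begin{equation}\label{dip}
V(x)=2U\,\frac{|x|^2-2}{r(x)^5},\qquad v(t)=\frac{\lambda}{t^3},\qquad
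U=\frac{mD_AD_B}{\hbar^2d},\qquad \lambda=\frac{2mD_A^2}{\hbar^2d}.
\end{equation}
Identical molecules have $\lambda=2U$, and $U<0$ gives the inverted potential. We shall only use that, for some $K\ge1$,
\begin{equation}\label{class}
|V(x)|\le K r(x)^{-3},\qquad
v(t)\ge t^{-2}\ \ (t\le\lambda),\qquad
0\le v(t)\le\lambda t^{-3}\ \ (t>\lambda).
\end{equation}
The value $v=\infty$ is allowed for $t\le\lambda$, so hard discs of diameter $\lambda$ are included. We write $V_+=\max(V,0)$. The size of a configuration is measured by $R=R(X)$, the second largest of the $r_i$, with $R=1$ for $N=1$.

\begin{theorem}
Let $V$ satisfy \eqref{class} and bind one boson, $E_1<0$. There is $\lambda_0>0$, depending only on $V$ and $\beta$, such that for every $\lambda<\lambda_0$ and every $v$ satisfying \eqref{class},
\begin{equation}\label{main}
0>E_1>E_2>E_3>\cdots .
\end{equation}
Each $E_N$ is an eigenvalue below all breakup thresholds. If $\int V_+\le1/16$, then $\lambda_0$ can be chosen to depend only on $K$. Moreover, for all $N\ge1$ and $t>0$ the ground state satisfies
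\begin{equation}\label{size}
\mathrm{Prob}\big(R\le\lambda e^{t\sqrt N}\big)\le Ct^2,\qquad
E_{N-1}-E_N\le C\lambda^{-2}e^{-c\sqrt N},
\end{equation}
with constants $c,C>0$ that depend only on $K$.
\end{theorem}

Simon's theorem \cite{simon} implies $E_1<0$ for every nonzero $V$ that obeys \eqref{class} and has $\int V\le0$. The theorem therefore applies to \eqref{dip} for every $U\neq0$. For $\lambda=2|U|\le1/(64\pi)$ we may take $K=1$, and $\int V_+\le8\pi|U|\le1/16$. Hence \emph{there is an absolute constant $U_0>0$ such that, for identical bosonic molecules with $0<U<U_0$, the complex $\mathrm A_N\mathrm B$ is bound for every $N$.} The same is true for the inverted potential.

We need a few standard facts. The kinetic energy is convex in the density \cite{liebloss}:
\begin{equation}\label{convex}
\Big|\partial\Big(\sum_iu_i^2\Big)^{1/2}\Big|^2\le\sum_i|\partial u_i|^2 .
\end{equation}
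Applied to the permutations of one function, this shows that $E_N$ is also the infimum without any symmetry condition, and that a minimizer can be taken symmetric and nonnegative. Placing an extra boson in a broad and distant wave packet gives $E_{N+1}\le E_N$. Fragments without B have nonnegative energy, so the lowest breakup threshold is $E_{N-1}$.

With $W_i=\sum_{j\ne i}v(|x_i-x_j|)$, every $F$ satisfies
\begin{equation}\label{remove}
\cE_N(F)\ge E_{N-1}\|F\|^2+\int\big[|\nabla_iF|^2+(V(x_i)+W_i)F^2\big]dX .
\end{equation}
To see this, use $(\int F^2dx_i)^{1/2}$ as a trial function for $N-1$ bosons and apply the Schwarz inequality to its derivatives. In the term containing $\beta$, first add $\int F\nabla_iF\,dx_i=0$.

If $E_N<E_{N-1}$, a minimizer exists. Indeed, take a partition of unity consisting of one bounded region and $N$ regions in each of which some $|x_i|$ is large. By \eqref{remove} and Rellich's theorem, a normalized sequence tending weakly to zero has limiting energy at least $E_{N-1}$. Thus $E_N$ lies below the essential spectrum.

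We prove \eqref{main} by induction. From now on $N\ge1$, the separation energy $\mu=E_{N-1}-E_N$ is positive, and $\Psi\ge0$ is a normalized symmetric ground state. Averages in $\Psi^2dX$ are written $\av{\cdot}$. The Schr\"odinger equation gives, for bounded Lipschitz $\chi$,
\begin{equation}\label{gsr}
\cE_N(\chi\Psi)-E_N\|\chi\Psi\|^2=\av{|\partial\chi|^2}.
\end{equation}

\section{Radii}

Assume $\lambda\le e^{-2}$, and define three functions of the configuration,
\begin{equation}
\sigma=\sqrt{\lambda/R},\qquad b=\sigma R,\qquad
g=\frac1{\ln(b/\lambda)}=\frac{2}{\ln(R/\lambda)}\le\frac{2}{\ln(1/\lambda)}\le1 .
\end{equation}
Here $g$ is the effective two-dimensional coupling at the scale $R$, and $b$ will be the range of the pair correlations in our trial state. We have $|\partial R|\le\sqrt2$ and $d\ln g/d\ln R=-g/2$, so $gR^2$ increases with $R$. Both $g$ and $\sigma/g=\sigma\ln(1/\sigma)$ tend to zero with $\lambda$, uniformly in $X$.

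Constants $C$ depend only on $K$. The symbol $o(1)$ denotes a quantity that vanishes as $\lambda\to0$ at fixed auxiliary parameters, \emph{uniformly in $N$}, in $\beta$, and in the potentials allowed by \eqref{class}.

Call a boson \emph{inner} if it is not one of the two outermost. Removing an inner boson does not change $R$. For $0<\varepsilon\le1/2$, call an inner boson $i$ \emph{crowded} if another boson is closer to it than $\varepsilon\sqrt g\,r_i$. Put
\begin{equation}
s_i=\min(r_i/R,1),\qquad p_i=g(s_i+g),\qquad S=\sum_ip_i,\qquad
S_\varepsilon=\sum_{i\ \mathrm{crowded}}p_i .
\end{equation}
For $0<\delta\le1$, let $n_\delta$ be the number of bosons with $r_i\ge\delta R$. Then
\begin{equation}\label{count}
g\,n_\delta\le S/\delta,\qquad g^2N\le S .
\end{equation}

The first lemma says that at most of order $1/g$ bosons lie at distances comparable to $R$. Its proof combines the weight method used by Lieb for atoms \cite{lieb} with Dyson's nearest-neighbor estimate \cite{dyson,ly}. Related local bounds appear in \cite{lps}.

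\begin{lemma}\label{apriori}
For every configuration, $S-S_\varepsilon\le C\varepsilon^{-2}$. In the ground state,
\begin{equation}\label{ap}
\av S\le C,\qquad \av{S_\varepsilon}\le C\varepsilon^2,\qquad
\sum_i\int gR^2s_i^3|\nabla_i\Psi|^2dX\le C,\qquad \mu\av{gR^2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
The discs of radius $\varepsilon\sqrt g\,r_i/2$ around the uncrowded inner bosons are disjoint. On the $i$th disc, $r(x)/r_i$ lies between $3/4$ and $5/4$. The two outermost bosons contribute at most $4$ to $S$. Therefore
\[
S-S_\varepsilon\le4+\frac C{\varepsilon^2}\int_{r\le2R}\Big(\frac rR+g\Big)\frac{d^2x}{r^2}
\le4+\frac C{\varepsilon^2}\big(1+g\ln(2R)\big)\le\frac C{\varepsilon^2}.
\]

Let $\chi_i=Rs_i\sqrt{p_i}$. Since $|\partial\ln\chi_i|\le C/(Rs_i)$, we have $|\partial\chi_i|^2\le Cp_i$. Also $|V(x_i)|\chi_i^2\le Kp_i$. Apply \eqref{remove} and \eqref{gsr} with $\min(\chi_i,M)$, let $M\to\infty$, and sum over $i$. This gives
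\begin{equation}\label{cacc}
\sum_i\int\big[|\nabla_i(\chi_i\Psi)|^2+(W_i+\mu)\chi_i^2\Psi^2\big]dX\le C\av S .
\end{equation}
The right side is finite because $S\le2N$.

We next bound the left side from below when $N\ge3$; otherwise $S_\varepsilon=0$. Fix all bosons except $i$, evaluate $R$ and $g$ on these fixed bosons, and regard $F=\chi_i\Psi$ as a function of $x_i$. On a ray starting at $x_j$, with distance $t$ from $x_j$, put $I(\rho)=\int_0^\rho(F'^2+vF^2)\,t\,dt$ and $\rho_0=\min(\rho,\lambda)$. By \eqref{class}, some $t_0\in[\rho_0/2,\rho_0]$ has $F(t_0)^2\le I(\rho)/\ln2$. The Schwarz inequality gives $|F(\rho)-F(t_0)|^2\le I(\rho)\ln(2\rho/\rho_0)$. Hence $F(\rho)^2\le CI(\rho)/g$ for $\rho\le R$.

Let $\ell_j=2\varepsilon\sqrt g\min(r_j,R)\le R$. Let $Q_j$ be the set of points within distance $\ell_j$ of $x_j$ whose nearest fixed boson is $x_j$. These sets are convex and do not overlap. Integrating the last inequality over each of them in polar coordinates gives
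\[
\sum_{j\neq i}\frac g{\ell_j^2}\int_{Q_j}F^2dx_i\le C\int\big(|\nabla_iF|^2+W_iF^2\big)dx_i .
\]
If $i$ is crowded and $j$ is its nearest neighbor, then $r_i/2\le r_j\le3r_i/2$. Thus $x_i\in Q_j$ and $\ell_j\le3\varepsilon\sqrt g\,r_i$. Since $\chi_i^2=r_i^2p_i$ for an inner boson, $g\ell_j^{-2}\chi_i^2\ge p_i/(9\varepsilon^2)$.

Now \eqref{cacc} yields $\av{S_\varepsilon}\le C\varepsilon^2\av S$, and so $\av S\le C\varepsilon^{-2}+C\varepsilon^2\av S$. One sufficiently small choice of $\varepsilon$ proves the first bound in \eqref{ap}, and the second follows for all $\varepsilon$. The last two follow from \eqref{cacc}, because $\chi_i^2\ge gR^2s_i^3$ and the outermost boson has $s_i=1$.
\end{proof}

The lemma already gives \eqref{size} for any bound complex. From \eqref{count}, $\av{\ln^{-2}(R/\lambda)}\le C/N$, and Markov's inequality gives the first estimate. In particular $R\ge\lambda e^{c\sqrt N}$ with probability at least $1/2$. Since $gR^2\ge2\lambda R$, the last bound in \eqref{ap} gives the second estimate.

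\section{Energies}

We now add a boson at $x$. It feels the repulsion $W=\sum_jv(|x-x_j|)$, and $\partial$ now refers to all $N+1$ bosons. For a bounded Lipschitz function $w(x;X)$ with compact support in $x$,
\begin{equation}\label{add}
\cE_{N+1}(w\Psi)-E_N\|w\Psi\|^2=\av{\int\big[|\partial w|^2+(V(x)+W)w^2\big]dx}.
\end{equation}
Indeed, $|\partial(w\Psi)|^2=|\partial w|^2\Psi^2+\partial\Psi\cdot\partial(w^2\Psi)$. The $x$-derivatives in the last term integrate to zero. What remains is evaluated by testing the Schr\"odinger equation with $\Psi\int w^2dx$.

The function $w\Psi$ distinguishes the added boson from the others. Symmetrizing its \emph{square} leaves the potential energy unchanged and lowers the kinetic energy, by \eqref{convex}. The next lemma gives a lower bound for this gain.

Let $h(x;X)\in[0,1]$ be Lipschitz and symmetric in $X$, and define its cost by
\begin{equation}
\cC[h]=\av{\int\big[|\partial h|^2+(V_+(x)+W)h^2\big]dx}.
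\end{equation}
Let $X^j$ be $X$ with $x_j$ replaced by $x$, and put $\Psi_j(x)=\Psi(X^j)$. Choose a set of labels $J=J(X)$ in any measurable way. Call $(x,X)$ \emph{free} if $h(x;X)=1$ and $h(x_j;X^j)=1$ for all $j\in J$.

\begin{lemma}\label{exchange}
If $E_{N+1}=E_N$, then, with $0/0$ read as $0$,
\begin{equation}\label{gain}
\iint_{\mathrm{free}}\frac{\Psi^2\sum_{j\in J}|\nabla_x\Psi_j|^2}{\Psi^2+\sum_{j\in J}\Psi_j^2}\,dx\,dX\le\cC[h].
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(x)$ equal $1$ for $|x|\le M$, vanish for $|x|\ge M^2$, and be linear in $\ln|x|$ in between. Then $\int|\partial\zeta|^2dx\le4\pi/\ln M$, so $\limsup_{M\to\infty}\cC[\zeta h]\le\cC[h]$. Define
\[
u_0=\zeta(x)h(x;X)\Psi(X),\qquad u_j=\zeta(x_j)h(x_j;X^j)\Psi(X^j),\qquad
\Phi=\Big(\sum_{i=0}^Nu_i^2\Big)^{1/2}.
\]
The function $\Phi$ is symmetric in all $N+1$ bosons, and each $u_i$ is a permutation of $u_0$.

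Inequality \eqref{convex} holds separately for each component of $\partial$. The $N+1$ single-particle gradients give equal gains, and we discard the gain in the $\beta$ term. By \eqref{add},
\[
0\le\frac{\cE_{N+1}(\Phi)-E_N\|\Phi\|^2}{N+1}
\le\cC[\zeta h]-\iint\Big(\sum_i|\nabla_xu_i|^2-|\nabla_x\Phi|^2\Big)dx\,dX .
\]
The last integrand equals $\min_{\xi\in\mathbb R^2}\sum_i|\nabla_xu_i-\xi u_i|^2$. It can only decrease if we keep just the terms with $i\in J\cup\{0\}$.

Consider a free point at which all coordinates are smaller than $M$ in modulus. The gradient of a Lipschitz function vanishes almost everywhere on a level set. So we may take $u_0=\Psi$, $\nabla_xu_0=0$, and $u_j=\Psi_j$, $\nabla_xu_j=\nabla_x\Psi_j$ for $j\in J$. The restricted minimum is then
\[
\sum_J|\nabla_x\Psi_j|^2-\frac{|\sum_J\Psi_j\nabla_x\Psi_j|^2}{\Psi^2+\sum_J\Psi_j^2}.
\]
By the Schwarz inequality this is at least the integrand in \eqref{gain}. Let $M\to\infty$.
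\end{proof}

We choose $h$ to keep the new boson away from the center of the complex and from the other bosons. Write $[t]_0^1=\min(1,\max(0,t))$. For $0<\delta\le1/100$, let
\begin{equation}\label{trial}
h_\delta=\eta f,\qquad
\eta=\left[\frac{2\ln\big(r(x)/(2\delta R)\big)}{\ln(1/\delta)}\right]_0^1,\qquad
f=\left[g\ln\frac{\min_j|x-x_j|}{\lambda}\right]_0^1 .
\end{equation}
Thus $\eta=0$ for $r\le2\delta R$ and $\eta=1$ for $r\ge2\sqrt\delta R$. The factor $f$ vanishes within distance $\lambda$ of any boson, and equals $1$ at distance at least $b$ from all of them.

\begin{lemma}\label{cost}
For fixed $\delta$,
\begin{equation}\label{costeq}
\cC[h_\delta]\le\frac C{\ln(1/\delta)}+C\av{gn_\delta}+\av{\int_{r\ge2\delta R}V_+\,dx}+o(1).
\end{equation}
In particular, $\cC[h_\delta]\le C/\delta$ for small $\lambda$.
\end{lemma}

\begin{proof}
Use $|\partial h_\delta|^2\le2|\partial\eta|^2+2\eta^2|\partial f|^2$. Where $\eta$ varies, $|\partial\eta|\le C/(r\ln(1/\delta))$. Integration gives the first term in \eqref{costeq}.

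Where $f$ varies, the distance $t$ to the nearest boson lies between $\lambda$ and $b$. There $|\partial f|\le Cg/t+|\partial g|/g\le Cg/t$. Also $f\le g\ln(|x-x_j|/\lambda)$ for each $j$ wherever $f>0$. Each boson therefore contributes to $\int(|\partial f|^2+Wf^2)dx$ at most
\begin{equation}\label{one}
Cg^2\int_\lambda^b\frac{dt}t+2\pi g^2\int_\lambda^\infty\frac{\lambda}{t^2}\ln^2\frac t\lambda\,dt\le Cg .
\end{equation}
We use this bound for the $n_\delta$ bosons with $r_j\ge\delta R$.

The other bosons are at distance at least $\delta R$ from the support of $\eta$, and $\delta R>b$ for small $\lambda$. They contribute only through the tail of $v$, each at most $2\pi\lambda/(\delta R)$. By \eqref{count}, their total is at most $2\pi(\sigma/g)^2S/\delta$, whose mean is $o(1)$. The last assertion follows from \eqref{count}, \eqref{ap} and $\int V_+\le2\pi K$.
\end{proof}

\section{Threshold properties}

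We must rule out the threshold situation $E_{N+1}=E_N$. There are two mechanisms. If $\av{gn_\delta}$ is small, the repulsion costs little and exchange with the outermost boson is enough to bind. If it is not small, many bosons take part in the exchange, and the gain exceeds any fixed cost.

\begin{lemma}\label{outer}
If $E_{N+1}=E_N$, then $\cC[h_\delta]\ge\pi/16-o(1)$.
\end{lemma}

\begin{proof}
In Lemma~\ref{exchange}, let $J$ consist of the outermost boson. Call its position $x'$, and let $Z$ denote the other $N-1$ bosons. Then $R$ is the largest radius in $Z$, or $1$ if $Z$ is empty.

Fix $Z$ and put $\phi=\Psi(\cdot,Z)$ and $\Omega=\{x:r(x)>R\}$. Norms in this proof are in $L^2(\Omega)$. Let $H$ be the part of $\Omega$ within distance $b$ of $Z$. The configuration is free if $x,x'\in\Omega\setminus H$ and $|x-x'|\ge b$. Hence $\cC[h_\delta]\ge N\int\Gamma\,dZ$, where
\[
\Gamma=\iint_{\substack{x,x'\in\Omega\setminus H\\|x-x'|\ge b}}
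\frac{\phi(x')^2|\nabla\phi(x)|^2}{\phi(x')^2+\phi(x)^2}\,dx\,dx' .
\]
Let $a(t)$ be the area of $\{\phi>t\}\cap\Omega$, and let $\omega=|H|+\pi b^2$. Keeping only $\phi(x')>\phi(x)$ gives
\begin{equation}\label{gam}
I:=\int_{\Omega\setminus H}a(\phi)|\nabla\phi|^2dx\le2\Gamma+\omega\|\nabla\phi\|^2 .
\end{equation}

A subset of $\Omega$ of finite area $a$ has perimeter at least $\sqrt{\pi a}$ inside $\Omega$. Indeed, its full perimeter is at least $2\sqrt{\pi a}$. The divergence theorem for $x/|x|$ shows that the part lying on the circle $\partial\Omega$ is no longer than the rest. The coarea formula now gives
\[
\frac{\sqrt\pi}2\|\phi\|^2=\sqrt\pi\int_0^\infty t\,a(t)\,dt
\le\int_\Omega\phi\sqrt{a(\phi)}\,|\nabla\phi|\,dx
\le\|\phi\|\big(\sqrt I+\sqrt\omega\,\|\nabla\phi\|\big).
\]
In the last step we used the Schwarz inequality and, on $H$, the bound $t^2a(t)\le\|\phi\|^2$. Together with \eqref{gam}, this yields
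\begin{equation}\label{iso}
\Gamma\ge\frac\pi{16}\|\phi\|^2-\omega\|\nabla\phi\|^2 .
\end{equation}

Only bosons of $Z$ with $r\ge R/2$ contribute to $H$. We use \eqref{iso} when there are at most $1/\sigma$ of them, so that $\omega\le2\pi\sigma R^2$. Otherwise we use $\Gamma\ge0$. Exactly one boson is outermost, so $N\int\|\phi\|^2dZ=1$. The discarded configurations have probability at most $\av{\sigma n_{1/2}}\le2\av{(\sigma/g)S}=o(1)$. Finally, $N\int\sigma R^2\|\nabla\phi\|^2dZ=o(1)$ by the kinetic bound in \eqref{ap}.
\end{proof}

The second mechanism rests on a bound for the gradient of a logarithm, as in Moser's proof of the Harnack inequality \cite{moser}.

\begin{lemma}\label{crowd}
Fix $0<\delta\le1/100$ and $\alpha>0$. There is $\lambda_1(K,\delta,\alpha)>0$ such that $\lambda<\lambda_1$ and $\av{gn_\delta}\ge\alpha$ imply $E_{N+1}<E_N$.
\end{lemma}

\begin{proof}
Suppose $E_{N+1}=E_N$. Let $J$ be the set of uncrowded inner bosons with $r_j\ge\delta R$. We have $gn_\delta\le g|J|+2g+S_\varepsilon/\delta$. By Lemma~\ref{apriori} we can fix $\varepsilon$ so that, for small $\lambda$,
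\begin{equation}\label{J}
\av{g|J|}\ge\alpha/2,\qquad g|J|\le L:=C/(\delta\varepsilon^2).
\end{equation}
In particular $N\ge3$. Where $\Psi>0$, define
\[
q(x;X)=1+\sum_{j\in J}\Psi_j(x)^2/\Psi^2 .
\]
By the Schwarz inequality, $\Psi^2|\nabla_x\ln q|^2$ is at most four times the integrand in \eqref{gain}. We apply Lemmas~\ref{exchange} and \ref{cost} to $h=h_{\delta^2/100}$, for which $\eta=1$ when $r\ge\delta R/5$. They give
\begin{equation}\label{log}
\iint_{\mathrm{free}}\Psi^2|\nabla_x\ln q|^2dx\,dX\le C/\delta^2 .
\end{equation}
Let $d\nu=\Psi^2R^{-2}dx\,dX$ on the region $\delta R/2\le r(x)\le2R$. Its total mass is at most $4\pi$. We derive incompatible upper and lower bounds for $\ln q$ in this measure.

\emph{Upper bound.} Let $x^*=x\pm(3R,0)$, with the sign of the first coordinate of $x$. Along the segment from $x$ to $x^*$, the radius $r$ increases and stays below $5R$, and $r(x^*)>R$. Call $x$ \emph{blocked} if this segment comes within $3b$ of a boson. For small $\lambda$, only bosons with $r_j\ge\delta R/4$ can block, and each blocks an area of at most $6b\cdot4R$. Thus
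\begin{equation}\label{block}
\nu(\mathrm{blocked})\le24\av{\sigma n_{\delta/4}}=o(1).
\end{equation}

Every point $y$ of an unblocked segment is free. First, $h(y;X)=1$. Next, replacing $x_j$, $j\in J$, by $y$ gives a configuration of size at most $5R$, whose correlation range is at most $\sqrt5\,b<3b$. The point $x_j$ has $r_j\ge\delta R$. Its distance from that configuration is at least $\min(3b,\varepsilon\sqrt g\,\delta R)$, which equals $3b$ for small $\lambda$. Both factors of $h$ at $x_j$ therefore equal $1$.

For fixed $t\geq0$, the map $x\mapsto x\pm(t,0)$ is one-to-one and preserves area. The Schwarz inequality on the segments and \eqref{log} give
\begin{equation}\label{seg}
\int_{\mathrm{unblocked}}|\ln q(x)-\ln q(x^*)|^2d\nu
\le9\iint_{\mathrm{free}}\Psi^2|\nabla_x\ln q|^2dx\,dX\le C/\delta^2 .
\end{equation}
To estimate $q(x^*)$, write $X=(x_j,Z)$ in the $j$th term. If $j\in J$, then $R=R(Z)$ and $x_j$ ranges over an area of at most $\pi R^2$. Hence
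\begin{equation}\label{out}
\int\big(q(x^*)-1\big)d\nu\le\pi N\int dZ\int_{r(y)>R(Z)}\Psi(y,Z)^2dy=2\pi .
\end{equation}
The equality holds because $r(y)>R(Z)$ means that $y$ is one of the two outermost bosons. Since $\ln q\le q-1$, Eqs.~\eqref{seg} and \eqref{out} imply
\begin{equation}\label{upper}
\int_{\mathrm{unblocked}}\ln q\,d\nu\le C/\delta .
\end{equation}

\emph{Lower bound.} Let $z\in\mathbb R^2$ with $|z|\le\kappa\le\delta/2$. Integrating the gradient along the displacement $Rz$ gives
\begin{equation}\label{shift}
\int g\sum_{j\in J}\big(\Psi_j(x_j+Rz)-\Psi\big)^2dX
\le\kappa^2N\int dZ\,gR^2\int_{r(y)\ge\delta R/2}|\nabla_y\Psi(y,Z)|^2dy
\le\frac{C\kappa^2}{\delta^3}.
\end{equation}
In the middle expression $g$ and $R$ are evaluated on $Z$. The last step is the kinetic bound in \eqref{ap}. If $y$ is inner in $(y,Z)$, then $R$ is unchanged and $y$ has weight $s\ge\delta/2$. Otherwise $s=1$, and adding $y$ can only increase $gR^2$.

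Where $\Psi_j<\Psi/2$, we have $\Psi^2\le4(\Psi_j-\Psi)^2$. Fix $\kappa$ so that the right side of \eqref{shift} is at most $\alpha/16$, and define
\[
k(x;X)=g\,\#\{j\in J:\Psi_j(x)\ge\Psi/2\}.
\]
In the $j$th term keep only the points $x=x_j+Rz$ with $|z|\le\kappa$, all of which lie in the region carrying $\nu$. By \eqref{J} and \eqref{shift},
\[
\int k\,d\nu\ge\pi\kappa^2\Big(\frac\alpha2-\frac\alpha4\Big)=:\alpha' .
\]
Since $0\le k\le L$ and $\nu$ has mass at most $4\pi$, the set where $k\ge\alpha'/(8\pi)$ has measure at least $\alpha'/(2L)$. On this set $q\ge k/(4g)\ge\alpha'\ln(1/\lambda)/(64\pi)$. Using \eqref{block}, \eqref{upper} and $\ln q\ge0$, we find
\[
\Big(\frac{\alpha'}{2L}-o(1)\Big)\ln\frac{\alpha'\ln(1/\lambda)}{64\pi}\le\frac C\delta .
\]
The constants $\alpha'$ and $L$ depend only on $K$, $\delta$ and $\alpha$, so this is false for small $\lambda$.
\end{proof}

\begin{proof}[Proof of the theorem]
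The induction starts from $E_1<E_0$. Suppose $E_N<E_{N-1}$ but $E_{N+1}=E_N$. Fix $\delta_1\le1/100$, depending only on $K$, so that the first term in \eqref{costeq} is at most $1/20$. Since $\pi/16-1/20>1/8$, Lemmas~\ref{cost} and \ref{outer} give, for small $\lambda$,
\begin{equation}\label{final}
C\av{gn_{\delta_1}}+\av{\int_{r\ge2\delta_1R}V_+\,dx}\ge\frac18 .
\end{equation}
If the second term is at most $1/16$, then $\av{gn_{\delta_1}}\ge1/(16C)$, and Lemma~\ref{crowd} gives a contradiction. This settles the case $\int V_+\le1/16$, with $\lambda_0$ depending only on $K$.

Suppose instead that the second term exceeds $1/16$. We have $\int_{r\ge\rho}V_+\le2\pi K\min(1,1/\rho)$. The integral in \eqref{final} is therefore at most $1/32$ when $R>R_0:=32\pi K/\delta_1$, and so $\mathrm{Prob}(R\le R_0)\ge1/(64\pi K)$. When $R\le R_0$ and $\lambda\le1/R_0$, we have $n_{1/R_0}=N$ and $g\ge1/\ln(1/\lambda)$. Thus
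\begin{equation}\label{tau}
\av{g\,n_{1/R_0}}\ge\frac{\tau}{64\pi K},\qquad \tau=\frac N{\ln(1/\lambda)} .
\end{equation}

It remains to bound $\tau$ from below. Since $E_1<0$, there is a smooth compactly supported $\varphi$ with $\cE_1(\varphi)<0$. Use \eqref{add} with $w=\varphi(x)f$, where $f$ is defined by \eqref{trial} with $R$ replaced by $1$. By \eqref{one}, $\int(|\partial f|^2+Wf^2)dx\le C\tau$. Also $f\ne1$ only on an area of at most $\pi\lambda N\le\pi\tau$. Hence
\[
0\le\cE_{N+1}(w\Psi)-E_N\|w\Psi\|^2\le\cE_1(\varphi)+C_\varphi(\sqrt\tau+\tau),
\]
where $C_\varphi$ depends only on $\varphi$ and $K$. It follows that $\tau\ge\tau_0$ for some $\tau_0>0$ depending only on $V$ and $\beta$. For small $\lambda$, Eq.~\eqref{tau} and Lemma~\ref{crowd} again give a contradiction.

No smallness condition on $\lambda$ involved $N$. The induction therefore proves \eqref{main} for one fixed $\lambda_0$. The bounds \eqref{size} were derived after Lemma~\ref{apriori}.
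\end{proof}

\section{Implications for many particles}

First, at weak coupling the dimer of Ref.~\cite{arm} is the first member of an infinite sequence of bound complexes, with no particle number missing. The case $N=2$ is the trimer proposed there. For bosons in layers of zero width, this confirms the Monte Carlo result \cite{gui20} and shows that the instability asserted in Ref.~\cite{vol12} fails at small $U$. The argument of Ref.~\cite{vol12} takes the threshold wave function to factorize into a dimer and a third molecule. No such assumption is made here.

Second, the interlayer potential need not be weak. For any $U\neq0$, of either sign, all complexes $\mathrm A_N\mathrm B$ are bound once $|D_A/D_B|$ is small enough. This applies to layers with different species or different induced moments.

Third, the choice $\beta=0$ proves two-dimensional trapping collapse \cite{chen} in the dilute regime. Every nonzero, bounded, attractive well of finite range binds any number of bosonic hard discs of sufficiently small fixed diameter.

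Fourth, unlimited binding does not make the energy diverge. By \eqref{size} the separation energies are summable, so $E_N$ has a finite limit. The large complexes are very dilute halos. For a static well, the mean-field density $\propto\ln r/r^2$ of Ref.~\cite{chen} corresponds to $N\propto\ln^2R$. This suggests that the power $\sqrt N$ in \eqref{size} is optimal, but we have not proved the reverse bounds. In an experiment, the temperature and the size of the trap will limit the observable $N$.

Fifth, some restriction on the strength appears necessary. For identical molecules the trimer is found numerically to unbind at $1/U\approx0.8$ \cite{gui20}. The value of $U_0$ that our estimates would give is far below this, and we make no quantitative claim for it. Whether the whole sequence survives up to the trimer threshold is open. The proof does not treat fermions, or complexes with several molecules in both layers.

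\section{Conclusions}

We have proved that a single polar molecule binds any number of bosonic molecules in an adjacent layer, provided the intralayer repulsion is below a strength that does not depend on that number. The result holds for the full Schr\"odinger equation, with recoil and with the unregularized dipolar repulsion. The complexes grow at least exponentially in $\sqrt N$, while their total energy stays bounded.

The additional binding comes from exchange. In two dimensions, adding a boson outside the center of a complex has a bounded cost. Symmetrization gains a fixed amount from the outermost boson, and a larger amount when the outer region is well populated. Only the bounds \eqref{class} and the existence of the dimer enter the proof, so the effect does not depend on the detailed shape of the potentials.

\begin{thebibliography}{99}
\bibitem{wang} D.-W. Wang, M. D. Lukin and E. Demler, Phys. Rev. Lett. \textbf{97}, 180413 (2006).
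\bibitem{arm} J. R. Armstrong, N. T. Zinner, D. V. Fedorov and A. S. Jensen, EPL \textbf{91}, 16001 (2010); arXiv:1003.5873.
\bibitem{simon} B. Simon, Ann. Phys. (N.Y.) \textbf{97}, 279 (1976).
\bibitem{klawunn} M. Klawunn, A. Pikovski and L. Santos, Phys. Rev. A \textbf{82}, 044701 (2010).
\bibitem{baranov} M. A. Baranov, A. Micheli, S. Ronen and P. Zoller, Phys. Rev. A \textbf{83}, 043602 (2011).
\bibitem{vol11} A. G. Volosniev, D. V. Fedorov, A. S. Jensen and N. T. Zinner, Phys. Rev. Lett. \textbf{106}, 250401 (2011).
\bibitem{vol12} A. G. Volosniev, D. V. Fedorov, A. S. Jensen and N. T. Zinner, Phys. Rev. A \textbf{85}, 023609 (2012); arXiv:1109.4602.
\bibitem{gui20} G. Guijarro, G. E. Astrakharchik, J. Boronat, B. Bazak and D. S. Petrov, Phys. Rev. A \textbf{101}, 041602(R) (2020); arXiv:1911.01701.
\bibitem{gui21} G. Guijarro, G. E. Astrakharchik and J. Boronat, Sci. Rep. \textbf{11}, 19437 (2021).
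\bibitem{gui22} G. Guijarro, G. E. Astrakharchik and J. Boronat, Phys. Rev. Lett. \textbf{128}, 063401 (2022).
\bibitem{chen} K. Chen, N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. A \textbf{98}, 041602(R) (2018); arXiv:1802.00846.
\bibitem{brauneis} F. Brauneis, T. G. Backert, S. I. Mistakidis, M. Lemeshko, H.-W. Hammer and A. G. Volosniev, \emph{Artificial atoms from cold bosons in one dimension}, arXiv:2201.13293.
\bibitem{shi16} T. Shi, Y.-H. Wu, A. Gonz\'alez-Tudela and J. I. Cirac, Phys. Rev. X \textbf{6}, 021027 (2016); arXiv:1512.07238.
\bibitem{shi18} Z.-Y. Shi, S. M. Yoshida, M. M. Parish and J. Levinsen, Phys. Rev. Lett. \textbf{121}, 243401 (2018); arXiv:1807.09948.
\bibitem{liebloss} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (American Mathematical Society, 2001), Theorem 7.8.
\bibitem{lieb} E. H. Lieb, Phys. Rev. A \textbf{29}, 3018 (1984).
\bibitem{dyson} F. J. Dyson, Phys. Rev. \textbf{106}, 20 (1957).
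\bibitem{ly} E. H. Lieb and J. Yngvason, J. Stat. Phys. \textbf{103}, 509 (2001).
\bibitem{lps} D. Lundholm, F. Portmann and J. P. Solovej, Commun. Math. Phys. \textbf{335}, 1019 (2015); arXiv:1402.4463.
\bibitem{moser} J. Moser, Commun. Pure Appl. Math. \textbf{14}, 577 (1961).
\end{thebibliography}

\end{document}
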